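# Almost sure synchronization of neural activity waves by common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak common noise synchronizes uncoupled neural fields on a ring for all time, and we determine the rate. The results concern the full field equation at a fixed noise amplitude $\varepsilon$, and they cover bumps, traveling waves, and breathers. Under an accessibility condition, which we verify for two classes of networks, every bounded set of initial states collapses exponentially fast with probability one. The network may be multistable and non-gradient, and the noise may have finite rank. When the weights have finitely many Fourier modes and the waves carry the stationary mass, we obtain the top Lyapunov exponent of the field up to an error $O(\varepsilon^3)$.

**Introduction.** Oscillators that do not interact can still fall into step when they share a random input [1], and the same is true of spatially extended patterns [2]. Kilpatrick [3] proposed this as a way to coordinate waves in different layers of a neuronal network. For bumps and traveling waves, he formally reduced each layer to an equation for the wave's position and found that this equation has a negative Lyapunov exponent. He treated breathers numerically.

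A phase equation applies only while the wave survives, and noise of any fixed amplitude eventually distorts the wave beyond recognition. Rigorous phase reductions are therefore confined to long but finite times [4–6]. The closest earlier theorem is due to Kuehn and van Winden [7], for pulses in FitzHugh–Nagumo-type equations with multiplicative noise. They show that the distance between two pulses tends to zero in probability as $\varepsilon\to0$, at times $\varepsilon^{-2}\ll t\le\exp(\varepsilon^{-2+q})$ with $0<q<2$. Their theorem gives no rate and does not address $t\to\infty$ at fixed $\varepsilon$. They identify the Lyapunov exponent of the full equation as a main obstacle.

Infinite-time results are known for systems with isolated stable equilibria [8], for gradient systems with nondegenerate noise [9,10], for the planar Hopf normal form [11], and for order-preserving or strongly damped equations (see [12] and its references). For neural fields, ergodicity has been proved when the decay term dominates the recurrent coupling [13], a regime without self-sustained waves.

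Here we estimate the Lyapunov exponent of the neural field itself, and deduce almost sure exponential synchronization from arbitrary initial data. Several of our tools are established: the isochronal phase [6,7,14], logarithmic Lyapunov functions for pairs of trajectories [15], control estimates for rare transitions [16], and the combination of local stability with contraction of large sets [9]. The new steps are an invariant cone for pairs of waves at any separation, and bounds on tangent vectors that survive the episodes in which the wave is lost.

As in [3], each layer obeys
$$
du=[-u-\beta q+w*f(u)+I]\,dt+\varepsilon\,dW,\qquad \dot q=\alpha(u-q),\tag{1}
$$
on the ring $x\in\mathbb R/2\pi\mathbb Z$, with the same $W$ in all layers. Here $\alpha>0$ and $\beta\ge0$, and $q$ is omitted when $\beta=0$. We assume $w,I\in H^1$. The firing rate $f$ is smooth and bounded, has bounded derivatives of all orders, and satisfies $f'>0$.

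The noise has spatial covariance $2C(x-y)$, where $C(x)=\sum_k a_k\cos kx\not\equiv0$, $a_k\ge0$, and $\sum k^2a_k<\infty$. Thus $W=\sum_jg_jB_j$, where the $B_j$ are independent Brownian motions and the $g_j$ run through $\sqrt{2a_k}\cos kx$ and $\sqrt{2a_k}\sin kx$.

**Phase-locking in the full field.** Write Eq. (1) as $dz=F(z)\,dt+\varepsilon\,dW$ for $z=(u,q)\in\mathcal H=H^1\times H^1$, identifying $g_j$ with $(g_j,0)$. Let $\Phi_t$ be the random solution map and $\Phi_t^0$ the noiseless one. Throughout, $K$ and $c$ denote positive constants independent of $\varepsilon$, time, and initial data.

All three kinds of wave fit one definition. A *stable circle* $\Gamma$ is the image of a smooth embedding $\gamma:\mathbb R/2\pi\mathbb Z\to\mathcal H$ such that $F(\gamma)=\Omega\gamma'$ for a constant $\Omega$, and
$$
\|D\Phi^0_t(\gamma(\vartheta))v-\gamma'(\vartheta+\Omega t)\,Z(\vartheta)v\|\le Ke^{-\kappa_0t}\|v\|.\tag{2}
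$$
Here $\kappa_0>0$, and the $Z(\vartheta)$ are linear functionals with $Z\gamma'=1$. This is the usual linear orbital stability, and $Z$ is the phase response. If $\Omega=0$, we also require that $I=0$ and that $\gamma(\vartheta)$ be the translate by $\vartheta/n$ of one profile, for some integer $n\ge1$. Set
$$
R(\vartheta)=(Z(\vartheta)g_j)_j\in\ell^2,\qquad \Lambda=\frac1{4\pi}\int_0^{2\pi}|R'(\vartheta)|^2d\vartheta .\tag{3}
$$
Formal phase reduction predicts the exponent $-\varepsilon^2\Lambda$ [1–3]. Our first result confirms this rate for waves at any separation, with no assumption on the dynamics away from $\Gamma$.

**Theorem 1.** *Let $\Gamma$ be a stable circle whose response $R$ has least period $2\pi$. For small $\varepsilon$, distinct $z,z'\in\Gamma$, and $t\le e^{c/\varepsilon^2}$,*
$$
\mathbb E\left|\ln\frac{\|\Phi_tz'-\Phi_tz\|}{\|z'-z\|}+\varepsilon^2\Lambda t\right|\le K\big(1+\varepsilon\sqrt t+\varepsilon^3t\big).\tag{4}
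$$

To let $t\to\infty$, we need to know where the field goes after a wave is lost. The noiseless equation has a compact global attractor $\mathcal A$ (Appendix A). We use two conditions.

* **(A)** There are stable circles $\Gamma_1,\dots,\Gamma_m$, $m\ge1$, and a finite, possibly empty, set $\Gamma_0$ of linearly stable equilibria, with the following property. Each point of $\mathcal A$ can be steered into one of their basins by a forcing $\sum_jh_j(t)g_j$ of arbitrarily small energy $J(h)=\frac12\int|h|^2dt$.
* **(M)** $a_k>0$ for every Fourier mode $k$ present in $w$.

Let $E\subset H^1$ be the closed span of the sines and cosines whose modes occur in $w$. Put $\mathbf E=E\times E$, or $\mathbf E=E$ if $\beta=0$. Let $\Lambda_i$ be the constant (3) for $\Gamma_i$, and fix disjoint neighborhoods $U_i$ of the $\Gamma_i$.

**Theorem 2.** *Assume (A) and $\Lambda_1,\dots,\Lambda_m>0$; the latter is automatic under (M). For each sufficiently small fixed $\varepsilon>0$, Eq. (1) has a unique stationary law $\mu_\varepsilon$. The masses $p_i=\mu_\varepsilon(U_i)$ sum to $1-O(e^{-c/\varepsilon^2})$. Let $z^*\sim\mu_\varepsilon$ be independent of $W$. The top Lyapunov exponent $\lambda(\varepsilon)=\lim_{t\to\infty}t^{-1}\ln\|D\Phi_t(z^*)\|$ satisfies*
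$$
\lambda(\varepsilon)\le-\varepsilon^2\sum_{i=1}^mp_i\Lambda_i-cp_0+K\varepsilon^3<0.\tag{5}
$$
*With probability one, every bounded set $B\subset\mathcal H$ satisfies*
$$
\limsup_{t\to\infty}\frac1t\ln\operatorname{diam}\Phi_t(B)\le\lambda(\varepsilon).\tag{6}
$$

Thus any number of layers synchronize permanently, even if they start in different basins. The next result shows that the rate is sharp.

**Theorem 3.** *Assume (A) and (M). Let $w$ be a trigonometric polynomial and let $f$ be real analytic. Then*
$$
\lambda(\varepsilon)=-\varepsilon^2\sum_{i=1}^mp_i\Lambda_i+O(\varepsilon^3+p_0).\tag{7}
$$
*If $0\ne z'-z\in\mathbf E$, then almost surely every limit point of $t^{-1}\ln\|\Phi_tz'-\Phi_tz\|$ as $t\to\infty$ has the same expansion. This includes any two distinct points of the $\Gamma_i$.*

The proofs are in the Appendix. We first apply the theorems to each kind of wave.

**Stationary bumps.** Let $w$ be even, $\beta=0$, and $I=0$. At an equilibrium $U$, the linearization $\mathcal Lv=-v+w*(f'(U)v)$ is self-adjoint for the weight $f'(U)$, and $\mathcal L+1$ is compact. The translates of a nonconstant $U$ form a stable circle when zero is a simple eigenvalue and no eigenvalue is positive. Equation (3) becomes
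$$
\Lambda=\sum_kk^2a_k\left|\int V(x)e^{-ikx}dx\right|^2,\qquad V=-\frac{f'(U)U'}{\int f'(U)U'^2\,dx}.\tag{8}
$$

Suppose that (M) holds, that a stable bump exists, and that $\ker\mathcal L=\operatorname{span}\{U'\}$ at every equilibrium. We claim that (A) then holds, so that Theorem 2 applies.

The Hopfield energy [17],
$$
\mathcal E(u)=\int\!\!\int_0^{u(x)}sf'(s)\,ds\,dx-\frac12\int f(u)\,w*f(u)\,dx,
$$
satisfies $\dot{\mathcal E}=-\int f'(u)u_t^2\,dx$ along noiseless trajectories. Hence every trajectory accumulates at an equilibrium $U$. By nondegeneracy and compactness, the equilibria form finitely many translation orbits. If the orbit of $U$ is stable, we are done.

Otherwise $\mathcal L$ has a positive eigenvalue with eigenfunction in $E$. So the Hessian $\mathcal E''(U)[e,e]=-\int f'(U)\,e\,\mathcal Le\,dx$ is negative for some trigonometric polynomial $e\in E$. The forcing $se/\tau$, applied for a time $\tau$, moves $U$ to $U+s(e+O(\tau))$ at cost $J=O(s^2/\tau)$. Choosing $\tau$ and then $s$ small brings $\mathcal E$ below $\mathcal E(U)$ at arbitrarily small cost, and the same forcing works from points near $U$. Since $\mathcal E$ takes finitely many values on equilibria, finitely many such steps lead to a stable orbit. This proves the claim.

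**Traveling waves.** For asymmetric weights, the sum in Eq. (8) remains valid, with $V$ the adjoint null vector in the moving frame, normalized by $\int VU'\,dx=-1$. All hypotheses can be checked for $w(x)=\cos(x-\varphi)$ with $|\varphi|<\pi/2$, $C(x)=\cos x$, and $\beta=I=0$. The attractor lies in the plane $E$ of functions $u=r\cos(x-\Delta)$, where
$$
\dot r=-P'(r),\qquad\dot\Delta=\Big(1+\frac{\dot r}r\Big)\tan\varphi,\qquad P'(r)=r-\cos\varphi\int\cos y\,f(r\cos y)\,dy.
$$

Suppose the critical points of $P$ on $[0,\infty)$ are nondegenerate, and $P$ has a unique global minimum at some $r_*>0$. For example, this holds for $f(u)=1/(1+e^{-su})$ with $s>4/(\pi\cos\varphi)$, because the integral is then strictly concave in $r>0$ with initial slope $\pi s/4$. Local minima of $P$ give stable circles or a stable rest state, and an arbitrarily small radial push leaves any local maximum. So (A) holds.

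Near $r_*$, the asymptotic phase is $\Theta=\Delta-\tan\varphi\,\ln(r/r_*)$, since $\dot\Theta=\tan\varphi$. Therefore $|R'|^2=2|\nabla\Theta|^2=2\sec^2\varphi/r_*^2$ on the circle. With noise, the amplitude obeys $dr=(-P'+\varepsilon^2/r)\,dt+\sqrt2\,\varepsilon\,dB$, whose stationary density is proportional to $re^{-P/\varepsilon^2}$. All other stable states thus have exponentially small mass. For analytic $f$, Theorem 3 gives
$$
\lambda(\varepsilon)=-\frac{\varepsilon^2}{r_*^2\cos^2\varphi}+O(\varepsilon^3).\tag{9}
$$

The Heaviside rate $H(u-\theta)$ used in [3] is outside our hypotheses, but we can insert its amplitude $r_*^2=2\cos^2\varphi\,(1+\sqrt{1-\theta^2\sec^2\varphi})$ into Eq. (9). At $\varphi=0$ this recovers the bump formula of [3]. For $\varphi\neq0$ it gives the traveling-wave formula in the arXiv version of [3] multiplied by $\sec^2\varphi$, a factor that appears to be missing there.

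**Breathers.** A linearly stable periodic orbit of Eq. (1), such as a breather pinned by the input $I$, is a stable circle with $\Omega\ne0$. In the $L^2$ pairing, its phase response is the periodic solution of
$$
\Omega\,\partial_\vartheta Z_u=Z_u-f'(\gamma_u)\,\check w*Z_u-\alpha Z_q,\qquad\Omega\,\partial_\vartheta Z_q=\beta Z_u+\alpha Z_q,\tag{10}
$$
with $\check w(x)=w(-x)$ and $Z\gamma'=1$. The constant in Theorems 1–3 is then
$$
\Lambda=\frac1{2\pi}\int_0^{2\pi}\!\!\iint\partial_\vartheta Z_u(x,\vartheta)\,C(x-y)\,\partial_\vartheta Z_u(y,\vartheta)\,dx\,dy\,d\vartheta.
$$

Under (M), $\Lambda$ is positive for every stable circle. Indeed, if $\Lambda=0$, then $Z_u$ restricted to $E$ does not depend on $\vartheta$. The second equation in (10) and periodicity force the same for $Z_q$. Since $\gamma'\in\mathbf E$ (Appendix A), we would get $\int Z\gamma'\,d\vartheta=0$, contradicting $Z\gamma'=1$.

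For the breather model of [3], where $w=C=\cos x$, the attractor lies in a four-dimensional affine space. Condition (A) holds whenever the basins of the $\Gamma_i$ are together dense in that space (Appendix E). We have not verified this density for specific parameters. Theorem 1 does not need it.

**Discussion.** The exponent predicted by phase reduction governs the full field for all time, even though the reduction itself fails infinitely often. The failures occupy an exponentially small fraction of time, and the expansion they cause is too small to offset contraction of order $\varepsilon^2$.

Several questions remain open. We do not bound the waiting time before layers in different basins begin to contract. The infinite-time lower bound uses finitely many modes in $w$, although Theorems 1 and 2 do not. Patterns with several phases, such as planar bumps, would require a matrix version of the estimate in Appendix C. Finally, we use additive noise and a saturating nonlinearity, so our theorems do not cover the equations of [7].

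**Appendix.**

**A. Basic estimates.** Use the norm $\|z\|^2=\|u\|_{H^1}^2+(\beta/\alpha)\|q\|_{H^1}^2$. Write $F=A+N$, where $N(z)=(w*f(u)+I,0)$. Then $\langle Az,z\rangle\le-\kappa\|z\|^2$ with $\kappa=\min(1,\alpha)$. Since $H^1\subset L^\infty$ and convolution with $w$ is compact from $L^2$ to $H^1$, the map $N$ has bounded derivatives of all orders and precompact range. We have
$$
\Phi_tz=e^{At}z+\int_0^te^{A(t-s)}N(\Phi_sz)\,ds+\varepsilon\zeta_t,\qquad\zeta_t=\int_0^te^{A(t-s)}dW_s,\tag{11}
$$
and the middle term stays in a fixed compact set. Hence, for $\varepsilon\le1$,
$$
\mathbb E\|\Phi_tz\|\le e^{-\kappa t}\|z\|+K_1.\tag{12}
$$

The laws of $\Phi_tz$ are tight, so there is a stationary law $\mu_\varepsilon$ with mean norm at most $K_1$. Equation (11) with $\varepsilon=0$ also gives a compact attractor $\mathcal A\subset z_I+\mathbf E$, where $z_I=(I,I)/(1+\beta)$. It attracts bounded sets uniformly and contains every $\Gamma_i$.

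Let $L=\sup\|DF\|$. Because the noise is additive, Gronwall's inequality gives three facts, with deterministic constants $K_t$:

* The logarithm of the norm of a tangent vector, or of a difference of two solutions, changes at rate at most $L$.
* $\|D^2\Phi_t\|\le K_t$.
* Changing the driving path by at most $\delta$ on $[0,t]$ changes $\Phi_t$ and $D\Phi_t$ by at most $K_t\delta$.

For fixed $t,r>0$, Fernique's theorem and the Cameron–Martin inequality for symmetric sets [18] give
$$
\mathbb P\Big(\sup_{s\le t}\|\varepsilon W_s\|\ge r\Big)\le Ke^{-c/\varepsilon^2},\tag{13}
$$
$$
\mathbb P\Big(\sup_{s\le t}\Big\|\varepsilon W_s-\int_0^s\sum_jh_jg_j\Big\|<r\Big)\ge e^{-J(h)/\varepsilon^2}\,\mathbb P\Big(\sup_{s\le t}\|\varepsilon W_s\|<r\Big)>0.\tag{14}
$$

**B. The asymptotic phase and an invariant cone.** Fix a stable circle and $0<\kappa_1<\kappa_0$. Let $\mathcal X$ be the space of continuous paths with $\sup_{t\ge0}e^{\kappa_1t}\|Y_t\|<\infty$, and let $\mathcal X^1=\{Y:Y,\dot Y\in\mathcal X\}$. With $\gamma_t=\gamma(\vartheta+\Omega t)$, the map
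$$
(\vartheta,Y)\mapsto\big(\dot Y-F(\gamma_t+Y)+F(\gamma_t),\ \gamma(\vartheta)+Y_0\big)
$$
is smooth from $\mathbb R\times\mathcal X^1$ to $\mathcal X\times\mathcal H$.

Its derivative at $(\vartheta,0)$ is invertible. Indeed, by (2), the solution of $\dot Y=DF(\gamma_t)Y+k$ with $Y_0=z-s\gamma'(\vartheta)$ lies in $\mathcal X^1$ exactly when
$$
s=Z(\vartheta)z+\int_0^\infty Z(\vartheta+\Omega t)k_t\,dt.
$$
The inverse function theorem gives smooth maps $\Theta$ and $Y$ with
$$
\Phi_t^0z=\gamma(\Theta(z)+\Omega t)+Y_t(z).
$$
The local maps agree because the asymptotic phase is unique. By compactness, they are defined on a tube around $\Gamma$, with bounded derivatives up to order four. We have $D\Theta\,F=\Omega$ in the tube, while $D\Theta=Z$ and $Y=0$ on $\Gamma$. Put $y(z)=z-\gamma(\Theta(z))$, so that $y(\Phi_t^0z)=Y_t(z)$.

For two points in the tube, let $\vartheta=\Theta(z)$ and $\phi=\Theta(z')-\Theta(z)\in[-\pi,\pi]$. For $\phi\neq0$, define
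$$
\rho(z,z')=\|y(z)\|+\frac{\|y(z')-y(z)\|}{|\phi|}.
$$
When $\rho$ is small, $\|z'-z\|$ is comparable to $|\phi|$. The path
$$
s\mapsto\gamma(\vartheta+s\phi)+(1-s)y(z)+sy(z'),\qquad0\le s\le1,
$$
joins $z$ to $z'$ with velocity $\phi\gamma'(\vartheta+s\phi)+O(\rho|\phi|)$. Integrating along it shows that any $C^2$ map $\Psi$ on the tube satisfies
$$
\Psi(z')-\Psi(z)=\Psi(\gamma(\vartheta+\phi))-\Psi(\gamma(\vartheta))+O(\|\Psi\|_{C^2}\,\rho|\phi|).\tag{15}
$$

The noiseless flow preserves $\phi$. Taking $\Psi=Y_t$ therefore gives $\rho_t\le K_0e^{-\kappa_1t}\rho_0$ without noise. Fix $T_1$ with $K_0e^{-\kappa_1T_1}\le\frac12$.

Now let $t\le T_1$ and $\delta=\sup_{s\le t}\|\varepsilon W_s\|$. On a smaller tube, the maps $(\Theta,y)\circ\Phi_t$ and $(\Theta,y)\circ\Phi_t^0$ differ by $O(\delta)$ in $C^1$. Integrating along the same path, we see that noise changes both $\phi$ and $y(z')-y(z)$ by $O(\delta|\phi_0|)$. So, for small $\rho_0$ and $\delta$, we have $\phi_t\ne0$ and
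$$
\rho_t\le K_0e^{-\kappa_1t}\rho_0+K_2\delta.\tag{16}
$$

Fix a small $\eta>0$. Let $\sigma$ be the first time $t$ at which $\varepsilon\|W_t-W_{nT_1}\|=\eta/(2K_2)$, where $nT_1\le t\le(n+1)T_1$. This time depends only on the noise. If $\rho_0\le\eta$, iterating (16) gives
$$
\rho_t\le(K_0+1)\eta\quad(t\le\sigma),\qquad\mathbb E[\rho_t;\,t\le\sigma]\le K(2^{-t/T_1}+\varepsilon).\tag{17}
$$
By (13), $\mathbb P(\sigma\le t)\le K(1+t)e^{-c_1/\varepsilon^2}$ for some $c_1>0$. We set
$$
T=e^{c_1/(2\varepsilon^2)},\qquad\text{so that}\qquad\mathbb P(\sigma\le T)\le K/T.\tag{18}
$$

**C. Proof of Theorem 1.** Let $b(z)=\sum_jD^2\Theta(z)[g_j,g_j]$, and write $b(\vartheta)$ for $b(\gamma(\vartheta))$. Up to time $\sigma$, Itô's formula gives
$$
d\Theta=\Big(\Omega+\frac{\varepsilon^2}2b\Big)dt+\varepsilon\sum_jD\Theta\,g_j\,dB_j
$$
along each of the two solutions. Subtracting and using (15),
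$$
d\phi=\frac{\varepsilon^2}2\big[b(\vartheta+\phi)-b(\vartheta)+O(\rho|\phi|)\big]dt+\varepsilon\big[R(\vartheta+\phi)-R(\vartheta)+O(\rho|\phi|)\big]\cdot dB.
$$
Hence $\ln|\sin(\phi/2)|$ has drift $\varepsilon^2[G+O(\rho)]$, where
$$
G(\vartheta,\phi)=\frac{b(\vartheta+\phi)-b(\vartheta)}4\cot\frac\phi2-\frac{|R(\vartheta+\phi)-R(\vartheta)|^2}{8\sin^2(\phi/2)}.
$$
This function extends smoothly across $\phi=0$. Write its average over $\vartheta$ as $-S(\phi)$. The first term averages to zero, so $S\ge0$ and $S(0)=\Lambda$.

If $\Omega\ne0$, choose a smooth periodic $\psi(\vartheta,\phi)$ with $\Omega\,\partial_\vartheta\psi=-S-G$. If $\Omega=0$, take $\psi=0$. In that case translations act orthogonally on the coefficients of the $g_j$, so $G$ is already independent of $\vartheta$. In both cases, $X=\ln|\sin(\phi/2)|+\varepsilon^2\psi$ satisfies
$$
dX=\varepsilon^2[-S(\phi)+O(\rho+\varepsilon^2)]\,dt+dM,\qquad d\langle M\rangle\le K\varepsilon^2dt,\tag{19}
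$$
with $M$ a martingale.

Before $\sigma$, $X$ differs from the logarithmic distance between the solutions by $O(1)$. After $\sigma$, that logarithm changes at rate at most $L$. Equations (17)–(19) thus give, for $t\le T$,
$$
\ln\frac{\|\Phi_tz'-\Phi_tz\|}{\|z'-z\|}=-\varepsilon^2\int_0^{t\wedge\sigma}S(\phi_s)\,ds+M_{t\wedge\sigma}+\mathcal R_t,\qquad\mathbb E|\mathcal R_t|\le K(1+\varepsilon^3t).\tag{20}
$$

If $R$ has least period $2\pi$, then $S_*=\min S>0$. For small $\eta$ and $\varepsilon$, the drift in (19) is at most $-\varepsilon^2S_*/2$. For a small fixed $p\in(0,1)$, the process $\exp(pX_t+pS_*\varepsilon^2t/4)$, stopped at $\sigma$, is then a supermartingale. Hence
$$
\mathbb E[|\phi_t|^p;\,t\le\sigma]\le Ke^{-pS_*\varepsilon^2t/4}.
$$
Since $|S(\phi)-\Lambda|\le K|\phi|^p$, replacing the integral term in (20) by $-\varepsilon^2\Lambda t$ costs $O(1)$ in mean absolute value. Also $\mathbb E|M_{t\wedge\sigma}|\le K\varepsilon\sqrt t$. Pairs on $\Gamma$ have $\rho_0=0$, so (4) follows. ∎

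*Tangent vectors.* The following consequences of (20) need no assumption on the period of $R$. Define the cone
$$
\mathcal C=\Big\{(z,v):\ D\Theta(z)v\ne0,\quad\|y(z)\|+\frac{\|Dy(z)v\|}{|D\Theta(z)v|}<\eta\Big\}.
$$
For $(z,v)\in\mathcal C$, put $z'=z+sv$ in (20) and let $s\to0$. Dominated convergence gives
$$
\left|\mathbb E\ln\frac{\|D\Phi_t(z)v\|}{\|v\|}+\varepsilon^2\Lambda t\right|\le K(1+\varepsilon^3t),\qquad t\le T.\tag{21}
$$
Let $\ell(v)=D\Theta(\Phi_tz)D\Phi_t(z)v$. The same limit shows that $0<\|D\Phi_t(z)v\|\le K|\ell(v)|$ for $t\le\sigma$.

For $z$ in a small neighborhood $\mathcal T$ of $\Gamma$, the cone contains $(z,v_0+e)$ whenever $\|e\|\le\eta'$, where $v_0=\gamma'(\Theta(z))$ and $\eta'>0$ is fixed. The linear functional $\ell$ has no zero on this ball of vectors, so $|\ell(e)|<|\ell(v_0)|$. It follows that $\|D\Phi_t(z)\|\le K\|D\Phi_t(z)v_0\|$ for $t\le\sigma$. Together with (18) and (21), this gives
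$$
\mathbb E\ln\|D\Phi_t(z)\|\le-\nu t+K(1+\varepsilon^3t),\qquad z\in\mathcal T,\ t\le T,\tag{22}
$$
with $\nu=\varepsilon^2\Lambda$.

Near a linearly stable equilibrium, choose $T_1$ so that $\|D\Phi^0_{T_1}\|\le\frac14$ there. When the noise increment is small, $\Phi_{T_1}$ maps a small ball into itself with derivative of norm at most $\frac12$. Hence (22) holds on that ball with a constant $\nu=\nu_0>0$.

**D. Proof of Theorem 2.** Use a common $c_1$, and hence a common $T$, for all the $\Gamma_i$. Choose closed neighborhoods $\mathcal T_i$ on which (22) holds with rate $\nu_i$. Take them small enough that a solution starting in $\mathcal T_i$ stays in $U_i$ up to time $T$, except with probability $K/T$.

*Step 1: Recovery is much faster than escape.* Let $\tau$ be the hitting time of $\bigcup_i\mathcal T_i$. We show that
$$
\mathbb E\tau\le K\sqrt T\,(1+\|z\|).\tag{23}
$$
By (A), each point of $\mathcal A$ reaches the interior of some $\mathcal T_i$ under a forcing of energy at most $c_1/4$. This remains true for nearby initial points and nearby driving paths. Finitely many such neighborhoods cover $\mathcal A$, and the noiseless flow brings the ball $\|z\|\le2K_1+2$ uniformly close to $\mathcal A$.

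By (13) and (14), there is therefore a fixed time $t_*\ge\kappa^{-1}\ln2$ such that $\mathbb P(\tau\le t_*)\ge1/(2\sqrt T)$ on this ball, for small $\varepsilon$. By (12), the nonnegative sequence
$$
\|\Phi_{nt_*}z\|+2(K_1+1)\sqrt T\,\mathbf 1_{\{\tau>nt_*\}}
$$
has conditional mean increment at most $-1$ while $\tau>nt_*$. Optional stopping gives (23).

*Step 2: One long time block.* Bound the growth before $\tau$ by $L\tau$, and apply (22) after $\tau$ using the strong Markov property. Except on an event of probability at most $K(1+\|z\|)/\sqrt T$, we have $\tau\le T$ and $\Phi_Tz$ lies in the $U_i$ whose $\mathcal T_i$ was hit first. Thus, for every $z\in\mathcal H$,
$$
\mathbb E\ln\|D\Phi_T(z)\|\le-T\sum_{i=0}^m\nu_i\,\mathbb P(\Phi_Tz\in U_i)+K\varepsilon^3T+K\sqrt T(1+\|z\|),\tag{24}
$$
$$
\mathbb P\Big(\Phi_Tz\notin\bigcup_iU_i\Big)\le K(1+\|z\|)/\sqrt T.\tag{25}
$$
Put $a=\frac12\varepsilon^2\min_i\Lambda_i$. For small $\varepsilon$, the right side of (24) is at most $-aT+K\sqrt T(1+\|z\|)$.

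*Step 3: Small balls collapse.* We fix a small $\varepsilon$ and show the following. For every $r$ there is $\delta_0>0$ such that, whenever $\|z\|\le r$, the image of the $\delta_0$-ball about $z$ has diameter tending to zero with probability at least $\frac12$.

Let $\xi_n$ be the logarithm of the norm of the derivative of the solution map over $[nT,(n+1)T]$, evaluated at $\Phi_{nT}z$. Then $|\xi_n|\le LT$, and Step 2 bounds its conditional mean. By (11) and the ergodic theorem for $\zeta$,
$$
\sum_{j<n}(1+\|\Phi_{jT}z\|)\le K(n+r)+\Xi,
$$
where $\Xi$ is a finite random variable that does not depend on $z$.

We have $\sqrt T=o(aT)$ as $\varepsilon\to0$. Applying Azuma's inequality to the martingale part of $\sum\xi_j$, we obtain a number $b_r\ge0$, depending on $r$ and $\varepsilon$ but not on $z$, such that
$$
\mathbb P\Big(\sum_{j<n}\xi_j\le b_r-naT/2\ \text{ for all }n\Big)\ge\tfrac12.
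$$

Let $\delta_n$ be the radius about $\Phi_{nT}z$ of the image of the ball. The bound on $D^2\Phi_T$ and the inequality $e^{\xi_n}\ge e^{-LT}$ give
$$
\ln\delta_{n+1}\le\ln\delta_n+\xi_n+K_T\delta_n.\tag{26}
$$
Choose $\delta_0=e^{-b_r}aT/(4K_T)$. On the event above, induction gives $K_T\delta_n\le(aT/4)e^{-naT/4}$. Between block times, distances grow by at most a factor $e^{LT}$, so the claim follows.

*Step 4: Large balls become small.* By (11) and the recurrence of $\zeta$, there is a fixed ball $B_0$ with the following property. Almost surely, for every bounded $B$, we have $\Phi_n(B)\subset B_0$ for infinitely many integers $n$.

Pick a nonzero $g=g_j$, an amplitude $Q$, and a time $t_1$. By (14), with positive probability $\varepsilon W_t$ stays so close to $Qtg$ that
$$
\Big\|\varepsilon\zeta_t-Q\int_0^te^{As}g\,ds\Big\|\le1\quad\text{for }t\le t_1.
$$
On this event, all solutions from $B_0$ satisfy $u_t=Q\chi(t)g+O(1)$, uniformly in $Q$ and $t_1$. Here $\chi(t)\to1/(1+\beta)$.

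We have $\|DN(z)\|\le K\|f'(u)\|_{L^1}$. The function $f'$ is integrable and uniformly continuous, so it vanishes at infinity, and $g$ has only finitely many zeros. We can therefore choose $t_0$ and $Q$, independently of $t_1$, so that $\|DN\|\le\kappa/2$ along all these solutions during $[t_0,t_1]$.

It follows that $\Phi_{t_1}(B_0)$ has diameter at most $Ke^{-\kappa t_1/2}$ and lies in a ball $\|z\|\le r$ with $r$ independent of $t_1$. Taking $t_1$ large and applying Step 3 gives
$$
p_*:=\mathbb P\big(\operatorname{diam}\Phi_t(B_0)\to0\big)>0.
$$

*Step 5: Conclusion.* Let $B$ be bounded. The conditional probability that $\operatorname{diam}\Phi_t(B)\to0$, given the noise up to time $n$, is at least $p_*$ for infinitely many $n$. By Lévy's zero–one law, the event has probability one. Taking balls of integer radius makes this hold for all bounded sets at once.

The stationary law is therefore unique, also for the chain sampled at any fixed time step. Each such stationary chain, taken together with its noise increments, is ergodic. Kingman's theorem gives
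$$
\lambda(\varepsilon)=\inf_{t>0}t^{-1}\,\mathbb E\ln\|D\Phi_t(z^*)\|.
$$
Integrating (24) and (25) against $\mu_\varepsilon$ proves (5) and the statement about $\sum p_i$.

Finally, apply (26) with an arbitrary block length $t$, taking $\delta_n$ to be the radius of $\Phi_{nt}(B)$ about $\Phi_{nt}z^*$. We know that $\delta_n\to0$. Birkhoff's theorem then bounds the left side of (6) by $t^{-1}\mathbb E\ln\|D\Phi_t(z^*)\|$. Letting $t\to\infty$ through the integers proves (6). ∎

**E. Proof of Theorem 3.** The danger for a lower bound is that, after an excursion, a tangent vector could stay aligned with the rapidly decaying directions. We show that the noise brings it back to the cone.

The space $\mathbf E$ is now finite dimensional, and it is invariant under $D\Phi_t(z)$ for every $z$. On $(z_I+\mathbf E)\times(\mathbf E\setminus0)$, with coordinates $(u,q,v_u,v_q)$, consider the vector fields
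$$
X_0=(F(z),DF(z)v),\qquad X_e=((e,0),0),\quad e\in E.
$$
By (M), each $X_e$ is an admissible forcing.

We use Krener's theorem [19]. Suppose the Lie algebra generated by a family of smooth vector fields spans the tangent space at a point. Then, for every $t>0$, the set reachable from that point by following the fields forward for total time at most $t$ has nonempty interior.

*The brackets span wherever $v_u\ne0$.* For $n\ge2$, the bracket $\operatorname{ad}_{X_e}^nX_0$ has zero $q$ and $v_q$ components, and its $v_u$ component is $w*(f^{(n+1)}(u)e^nv_u)$. Suppose a nonzero element of $E$ is $L^2$-orthogonal to all these components. Its convolution with $\check w$ is a nonzero $\tilde e\in E$. Define
$$
\Psi(e)=\int\tilde e\,f(u+e)\,dx,\qquad e\in E.
$$

For $e\neq0$, the analytic function $s\mapsto D\Psi(se)v_u=\int\tilde e\,v_uf'(u+se)\,dx$ has vanishing derivatives of all orders $n\ge2$ at zero, so it is affine. It tends to zero as $s\to\infty$, so it vanishes identically. Hence $\Psi(e+sv_u)$ is independent of $s$ for every $e$.

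Since $v_u\ne0$ almost everywhere, the limit of $\Psi(e+sv_u)$ as $s\to\infty$ does not depend on $e$. So $\Psi$ is constant, which contradicts $D\Psi(0)\tilde e=\int\tilde e^2f'(u)\,dx>0$. The fields $X_e$ and these brackets therefore span all $u$ and $v_u$ directions, which suffices when $\beta=0$.

When $\beta>0$, the bracket $[X_e,X_0]$ has $q$ component $\alpha e$ and zero $v_q$ component, which supplies the $q$ directions. The constant field with $v_u$ component $e$ is locally a smooth combination of the fields found so far. Its bracket with $X_0$ is thus in the pointwise span of the Lie algebra, and has $v_q$ component $\alpha e$. This completes the span.

Projected to $z_I+\mathbf E$, the fields $X_e$ and $[X_e,X_0]$ span everywhere. Krener's theorem thus also justifies the earlier claim that dense basins imply (A).

*Return to the cone.* Let $z\in\Gamma_i$ with $i\ge1$, and let $0\ne v\in\mathbf E$. If $v_u=0$, then $\dot v_u=-\beta v_q\ne0$, so after a short time we may assume $v_u\ne0$. Apply Krener's theorem to the fields $X_0+X_e$ with $\|e\|\le1$. Forcings of arbitrarily small energy then reach a nonempty open set near $(z,v)$.

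The functional $D\Theta$ does not vanish on $\mathbf E$ near $\Gamma_i$, since $\gamma'\in\mathbf E$. So this open set contains a point with $D\Theta\,v\neq0$. From there the noiseless flow preserves $D\Theta\,v$, while $y$ and $Dy\,v$ decay exponentially. The pair enters the cone $\mathcal C_i$, and indeed the interior of the closed cone defined with $\eta/2$.

The set of pairs that can reach this interior with energy below a given bound is open. By compactness, it contains all unit $v\in\mathbf E$ and all $z$ in a neighborhood of $\Gamma_i$. Together with (A), this lets us repeat Step 1 of Appendix D for the pair $(z,v/\|v\|)$. The target now consists of these closed cones and all pairs with $z\in\mathcal T_0$, and its hitting time satisfies (23).

Repeating Step 2, with (21) in the cones and the rate bound $L$ in $\mathcal T_0$, gives for all $z\in\mathcal H$ and unit $v\in\mathbf E$
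$$
\begin{aligned}
\mathbb E\ln\|D\Phi_T(z)v\|\ge{}&-T\Big[\varepsilon^2\sum_{i=1}^m\Lambda_i\,\mathbb P(\Phi_Tz\in U_i)+L\,\mathbb P(\Phi_Tz\in U_0)\Big]\\
&-K\varepsilon^3T-K\sqrt T(1+\|z\|).
\end{aligned}\tag{27}
$$

*Conclusion.* If $0\ne z'-z\in\mathbf E$, then $v_n=\Phi_{nT}z'-\Phi_{nT}z$ stays in $\mathbf E\setminus0$. By Theorem 2, both solutions approach $\Phi_{nT}z^*$. Let $D_n$ be the derivative of the solution map over $[nT,(n+1)T]$ at that point. The bounds in Appendix A give
$$
\ln\frac{\|v_{n+1}\|}{\|v_n\|}=\ln\frac{\|D_nv_n\|}{\|v_n\|}+o(1).
$$
The main term is bounded by $LT$, and its conditional mean obeys (27) at $\Phi_{nT}z^*$. The martingale strong law and Birkhoff's theorem give, almost surely,
$$
\liminf_{t\to\infty}\frac1t\ln\|\Phi_tz'-\Phi_tz\|\ge-\varepsilon^2\sum_{i=1}^mp_i\Lambda_i-Lp_0-K\varepsilon^3.
$$
By (6), the corresponding upper limit is at most $\lambda(\varepsilon)$. Combining these with (5) proves both assertions. ∎
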